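\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Sharp tensor virial theorem in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain optimal bounds on the geometric term of the virial theorem in metric $f(R)$ gravity, for mass distributions of arbitrary shape and for every smooth Lagrangian with $f''>0$. We work in the weak-field, quasi-static regime, and keep the full nonlinearity responsible for chameleon screening. The scalar force transmitted across any plane is shown to be attractive, and to lie between two explicit Yukawa forces. It follows that the geometric virial tensor is positive and smaller than one third of the Newtonian one in every direction. For an isolated cluster in equilibrium, the mean square velocity along any line of sight exceeds its Newtonian value by a factor between $1$ and $4/3$, and the virial mass satisfies $1<M_V/M<4/3$. Neither constant can be improved for any admissible $f$. This range was previously derived for spherical systems or for a linearized scalar field. We also bound the excess velocity dispersion by the background value of the scalar field, and show that the condition $f''>0$ cannot be dropped.
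\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The motions of galaxies in clusters are among the oldest pieces of evidence for dark matter. When the virial theorem is used to convert the observed velocities into a mass $M_V$, the result is many times larger than the mass present in stars and gas~\cite{BT}. Since the conversion depends on the law of gravity, it is important to know how far $M_V$ can differ from the true mass $M$ when that law is modified. The same question arises when dark matter is admitted, and dynamical masses are compared with lensing masses in order to test general relativity.

A widely studied modification replaces the Ricci scalar in the gravitational action by a function $f(R)$~\cite{SF}. The theory contains an additional scalar field, whose stability requires $f''>0$~\cite{DK}. In the linear approximation this field mediates a Yukawa force with one third of the Newtonian strength~\cite{Stelle}. Viable models, however, rely on the chameleon mechanism~\cite{KW,HS}, in which the scalar equation is strongly nonlinear even though the gravitational field is weak. The force is then no longer a sum over pairs of particles.

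The virial theorem was extended to $f(R)$ gravity by B\"ohmer, Harko and Lobo~\cite{BHL}. For a static, spherical cluster with weak fields and slow motions they found
\begin{equation}
2K+\Omega-\Omega_\phi=0, \label{bhl}
\end{equation}
where $K$ is the kinetic energy, $\Omega$ is the Newtonian potential energy, and $\Omega_\phi$ is generated by a ``geometric mass''. They inferred the size of the new term from cluster data, and suggested that it could explain the mass discrepancy. Analogous relations were later obtained in the Palatini and hybrid formulations~\cite{other}. A recent unified treatment covers several pairwise force laws, as well as spherical systems in modified Newtonian dynamics~\cite{SSS}.

The closest earlier result on the size of $\Omega_\phi$ is due to Schmidt~\cite{Schmidt}. In spherical symmetry, Gauss' law shows that the force exceeds the Newtonian one by at most a factor $4/3$, and the virial enhancement is a weighted average of this factor. The range $1\le M_V/M\le4/3$ has since become the standard expectation. It is supported by simulations, and is built into models of cluster masses~\cite{ZLK,Mitchell}. He \textit{et al.}~\cite{He} introduced a dynamical mass which does not require spherical symmetry, namely the volume integral of an effective density, but its relation to the velocity dispersion was established numerically.

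Real clusters are triaxial and contain substructure. Screening is known to depend on the shape of the source, and departures from sphericity can weaken it~\cite{shape,Tam}. The mass model and the dynamical state also affect current cluster constraints~\cite{Pizzuti}. Without symmetry Gauss' law fixes only the total flux of the force, which does not determine the virial. Moreover, as we recall in Section~\ref{sec:los}, the local ratio of the scalar force to the Newtonian force has no upper bound at all. We are not aware of an earlier proof that the factor $4/3$ limits the virial of a nonspherical, nonlinearly screened system.

In the present paper we prove this, in a stronger form which holds separately in each direction. The main step is an exact factorization of the scalar force which the matter on one side of a plane exerts on the matter on the other side. Each factor can be estimated by the maximum principle, and an integration over parallel planes then bounds the whole virial tensor. The bounds are explicit integrals over the density, so that they can be evaluated without solving the nonlinear field equation.

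Some of our tools have been used before. Chameleon forces were expressed as surface integrals of a stress tensor in~\cite{HNS}. Integration of the stress over a plane of mirror symmetry shows that identical colloids repel in nonlinear Poisson--Boltzmann theory~\cite{PB}, and related positivity results are known in Thomas--Fermi theory~\cite{TF}. The factorization given below requires no mirror symmetry, and it gives the magnitude of the force as well as its sign.

The paper is organized as follows. In Section~\ref{sec:field} we state the field equations and our assumptions. The force across a plane and the tensor virial theorem are derived in Section~\ref{sec:virial}. In Section~\ref{sec:astro} we apply them to virial masses and velocity dispersions, and prove that the constants are optimal. The dependence on the Lagrangian is considered in Section~\ref{sec:lagr}, and we discuss the results in Section~\ref{sec:concl}. We use units with $c=1$.

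\section{Galactic clusters of arbitrary shape in $f(R)$ gravity}
\label{sec:field}

\subsection{Scalar-tensor representation}

We start from the action
\begin{equation}
S=\int\left[\frac{f(R)}{16\pi G}+L_m\right]\sqrt{-g}\,d^4x .
\end{equation}
In terms of the Legendre variables $\phi=f'(R)$ and $V(\phi)=R\phi-f$, for which $V'(\phi)=R$, the trace of the field equations reads~\cite{SF}
\begin{equation}
3\square\phi+2V-\phi V'=8\pi G\,T .
\end{equation}

Let $\bar R$ be the curvature of the homogeneous background, and let $\bar\phi=f'(\bar R)$. We assume that $f$ is smooth, and that
\begin{equation}
f''(R)>0, \label{stab}
\end{equation}
on an open interval of curvatures containing $[\bar R,\infty)$. Only this branch of the theory is considered. We introduce the field $u=\phi-\bar\phi$ and the potential
\begin{equation}
W(u)=\frac13\left[V(\bar\phi+u)-V(\bar\phi)-\bar Ru\right].
\end{equation}
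Then $W(0)=W'(0)=0$, and
\begin{equation}
W'=\frac{R-\bar R}{3},\qquad W''=\frac{1}{3f''(R)}\equiv m^2(R)>0 .
\end{equation}
Thus $W$ is convex, and $m(R)$ is the local mass of the scalar field.

\subsection{Field equations for a weakly gravitating cluster}

Consider an isolated cluster with metric
\begin{equation}
ds^2=-(1+2\Psi)dt^2+(1-2\Phi)d\mathbf{x}^2 .
\end{equation}
We take $|\Psi|$, $|\Phi|$, $|\phi-1|$ and the velocities to be small, and neglect time derivatives of the fields. No expansion is made in $R-\bar R$. The field equations then take the standard quasi-static form~\cite{HS,Schmidt,He}
\begin{align}
\nabla^2u&=\frac13\left(R-\bar R-8\pi G\rho\right), \label{qs1}\\
\nabla^2\Psi&=\frac{16\pi G}{3}\rho-\frac16\left(R-\bar R\right), \label{qs2}
\end{align}
with $u,\Psi\to0$ at infinity. The background serves only to fix $\bar R$, and its force on the cluster is neglected. No further approximation of the field equations will be made.

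The density $\rho$ of the cluster, in excess of the background, includes all forms of matter. We assume that it is smooth, nonnegative, not identically zero, and of bounded support. It need not have any symmetry, and its support need not be connected.

With $\mu=8\pi G\rho/3$, Eqs.~(\ref{qs1}) and (\ref{qs2}) become
\begin{equation}
-\nabla^2u+W'(u)=\mu,\qquad \Psi=\Phi_N-\frac u2, \label{ueq}
\end{equation}
where $\Phi_N$ is the Newtonian potential of $\rho$. Light deflection is governed by $\Phi_N$, so that $M=\int\rho\,d^3x$ is also the lensing mass~\cite{Schmidt}.

The maximum density $\rho_{\max}$ defines the quantities
\begin{equation}
R_*=\bar R+8\pi G\rho_{\max},\qquad u_*=f'(R_*)-f'(\bar R),
\end{equation}
for which $W'(u_*)=\max\mu$. It also defines two masses,
\begin{equation}
m_1=\min_{\bar R\le R\le R_*}m(R),\qquad
m_2=\max_{\bar R\le R\le R_*}m(R). \label{masses}
\end{equation}
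Hence $0<m_1^2\le W''\le m_2^2$ on the interval $[0,u_*]$.

\subsection{The scalar field generated by the cluster}
\label{sec:exist}

We shall repeatedly use the following \textit{comparison principle}. Let $v$ be twice continuously differentiable in the whole space or in an open half-space, and continuous up to the boundary, if there is one. Suppose that $v\ge0$ on the boundary, that $v\to0$ at infinity, and that
\begin{equation}
\left(-\nabla^2+q\right)v\ge0,\qquad q(\mathbf x)>0 . \label{comp}
\end{equation}
Then $v\ge0$. Otherwise $v$ would have a negative interior minimum, at which the left-hand side of Eq.~(\ref{comp}) would be negative.

We also use two standard facts of elliptic theory~\cite{GT}. First, $|\nabla v|$ on a unit ball is bounded by a constant times the supremum of $|v|+|\nabla^2v|$ on the concentric ball of radius two. Second, if $v$ is continuous and $\nabla^2v$ is a smooth function of $\mathbf x$ and $v$, then $v$ is smooth. Both statements hold up to a flat boundary on which $v=0$.

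Let $Y_m=e^{-mr}/4\pi r$ be the Green function of $-\nabla^2+m^2$, whose integral is $1/m^2$. The function
\begin{equation}
N(v)=m_2^2v-W'(v)
\end{equation}
satisfies $N(0)=0$ and $0\le N'\le m_2^2-m_1^2$ on $[0,u_*]$. Consider the map
\begin{equation}
v\longmapsto Y_{m_2}*\left[\mu+N(v)\right] \label{map1}
\end{equation}
on the set of continuous functions which vanish at infinity and satisfy $0\le v\le u_*$. Since $0\le\mu+N(v)\le m_2^2u_*$, this set is mapped into itself. The map is a contraction in the supremum norm, with ratio at most $1-m_1^2/m_2^2$. Its fixed point is a smooth solution of Eq.~(\ref{ueq}), with
\begin{equation}
0\le u\le u_* . \label{range}
\end{equation}

The difference of any two solutions obeys $(-\nabla^2+q)v=0$, where $q>0$ is an average of $W''$. The solution is therefore unique. Furthermore, $W'(u)\ge m_1^2u$, so that the comparison principle gives $u\le Y_{m_1}*\mu$. Hence $u$, $\nabla^2u$ and $\nabla u$ decay exponentially, and surface terms at infinity may be discarded in what follows.

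\section{The tensor virial theorem in $f(R)$ gravity}
\label{sec:virial}

We first obtain the virial identity from the Boltzmann equation. We then estimate the force across a plane, and integrate the estimate to bound the geometric term of the identity.

\subsection{Moments of the Boltzmann equation}

The phase space mass density $f_B$ of collisionless matter satisfies
\begin{equation}
\frac{\partial f_B}{\partial t}+v_i\frac{\partial f_B}{\partial x_i}
-\frac{\partial\Psi}{\partial x_i}\frac{\partial f_B}{\partial v_i}=0 .
\end{equation}
We denote by $\rho$, $J_i$ and $\Pi_{ij}$ the integrals of $f_B$, $v_if_B$ and $v_iv_jf_B$ over the velocities. For a distribution which decreases rapidly at large velocities we obtain
\begin{equation}
\partial_t\rho+\partial_iJ_i=0,\qquad
\partial_tJ_i+\partial_j\Pi_{ij}=-\rho\,\partial_i\Psi . \label{jeans}
\end{equation}
A gas obeys the same equations, with $\Pi_{ij}=\rho v_iv_j+P\delta_{ij}$. From now on the moments are summed over all the components, and are taken to be smooth and of bounded support.

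Let $I_{ij}=\int\rho x_ix_j\,d^3x$ and $K_{ij}=\frac12\int\Pi_{ij}\,d^3x$. It is convenient to define the function
\begin{equation}
k(s)=(1+s)e^{-s},
\end{equation}
which decreases strictly from $1$ to $0$ for $s\ge0$, and the positive definite tensors
\begin{equation}
U_{ij}(m)=\frac G2\iint\rho(\mathbf x)\rho(\mathbf x')\,
k(mr)\frac{r_ir_j}{r^3}\,d^3x\,d^3x', \label{U}
\end{equation}
where $\mathbf r=\mathbf x-\mathbf x'$. The Newtonian potential energy tensor is $-U_{ij}(0)$, and its trace is $\Omega$~\cite{BT}. Differentiating $I_{ij}$ twice, and using Eqs.~(\ref{ueq}) and (\ref{jeans}), we find
\begin{equation}
\frac12\frac{d^2I_{ij}}{dt^2}=2K_{ij}-U_{ij}(0)-\Omega^\phi_{ij}, \label{LJ}
\end{equation}
where the \textit{geometric virial tensor} $\Omega^\phi_{ij}$ is the symmetric part of $-\frac12\int\rho\,x_i\partial_ju\,d^3x$.

To evaluate it we introduce the stress tensor
\begin{equation}
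S_{ij}=\delta_{ij}\left[\frac12|\nabla u|^2+W(u)\right]-\partial_iu\,\partial_ju .
\end{equation}
By Eq.~(\ref{ueq}) its divergence is
\begin{equation}
\partial_iS_{ij}=\left[W'(u)-\nabla^2u\right]\partial_ju=\mu\,\partial_ju . \label{div}
\end{equation}
An integration by parts, as in the identities of Derrick and Pohozaev~\cite{DP}, gives
\begin{equation}
\Omega^\phi_{ij}=-\frac12\int\rho\,x_i\partial_ju\,d^3x
=\frac{3}{16\pi G}\int S_{ij}\,d^3x , \label{Oij}
\end{equation}
so that the symmetrization is in fact unnecessary. The trace is
\begin{equation}
\Omega_\phi=\frac{3}{16\pi G}\int\left[\frac12|\nabla u|^2+3W(u)\right]d^3x .
\end{equation}
For a spherical cluster the geometric mass of~\cite{BHL} is given by $GM_\phi(r)=-r^2u'(r)/2$. In a steady state the trace of Eq.~(\ref{LJ}) is then precisely Eq.~(\ref{bhl}).

\subsection{The geometric force across a plane}
\label{sec:plane}

Choose any unit vector $\mathbf n$, and let $z=\mathbf n\cdot\mathbf x$. The plane $\Sigma=\{z=\zeta\}$, which may cut through the matter, bounds the half-spaces $H_+=\{z>\zeta\}$ and $H_-=\{z<\zeta\}$. The scalar force on the matter in $H_+$, measured in the direction of $H_-$, is
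\begin{equation}
\mathcal F_\phi=-\frac12\int_{H_+}\rho\,\partial_zu\,d^3x . \label{Fdef}
\end{equation}
Integrating Eq.~(\ref{div}) over $H_+$, we obtain
\begin{equation}
\mathcal F_\phi=\frac{3}{32\pi G}\int_\Sigma
\left[|\nabla_\parallel u|^2+2W(u)-(\partial_zu)^2\right]dA, \label{Fstress}
\end{equation}
where $\nabla_\parallel$ is the gradient along the plane.

The first two terms in Eq.~(\ref{Fstress}) depend only on the values of $u$ on $\Sigma$. We eliminate them by means of an auxiliary field $h$, which has the same boundary values but no source:
\begin{equation}
-\nabla^2h+W'(h)=0\ \text{ in }H_+,\qquad h=u\ \text{ on }\Sigma . \label{heq}
\end{equation}

To construct $h$, let $\mathcal G$ be the Dirichlet Green operator of $-\nabla^2+m_2^2$ in $H_+$. Its kernel is $Y_{m_2}(\mathbf x-\mathbf y)-Y_{m_2}(\mathbf x-\tilde{\mathbf y})$, where the tilde denotes reflection in $\Sigma$. This kernel lies between $0$ and $Y_{m_2}(\mathbf x-\mathbf y)$. Consider the map
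\begin{equation}
d\longmapsto\mathcal G\left[\mu+N(u)-N(u-d)\right] \label{map2}
\end{equation}
on the continuous functions which satisfy $0\le d\le u$ in the closed half-space. The bracket lies between $0$ and $\mu+N(u)$, and
\begin{equation}
\mathcal G\left[\mu+N(u)\right]\le Y_{m_2}*\left[\mu+N(u)\right]=u .
\end{equation}
The map therefore preserves this set of functions, and it is again a contraction. Its fixed point vanishes on $\Sigma$ and satisfies
\begin{equation}
-\nabla^2d=\mu-W'(u)+W'(u-d).
\end{equation}
Consequently $h=u-d$ solves Eq.~(\ref{heq}), and $0\le h\le u$. By the elliptic estimates of Section~\ref{sec:exist}, applied to $d$, the field $h$ is smooth up to $\Sigma$ and its gradient decays exponentially.

Since $h$ has no source, its stress tensor is divergence free in $H_+$. The calculation leading to Eq.~(\ref{Fstress}) therefore gives
\begin{equation}
\int_\Sigma\left[|\nabla_\parallel u|^2+2W(u)-b^2\right]dA=0, \label{zero}
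\end{equation}
where $b=-\partial_zh$ is evaluated on $\Sigma$ from the side of $H_+$. Combining Eqs.~(\ref{Fstress}) and (\ref{zero}), we obtain the exact factorization
\begin{equation}
\mathcal F_\phi=\frac{3}{32\pi G}\int_\Sigma a_+a_-\,dA,\qquad
a_\pm=b\pm\partial_zu . \label{fact}
\end{equation}

We next identify the two factors. Extend $h$ to $H_-$ by $h(\mathbf x)=h(\tilde{\mathbf x})$. The extension solves the source-free equation in $H_-$, and takes values in $[0,u_*]$. Note that only $h$ is reflected, and that no symmetry is imposed on $u$ or $\rho$. Let $d_\pm$ be the restrictions of $u-h$ to $H_\pm$. On $\Sigma$ we have $\partial_zh=\mp b$ from the side of $H_\pm$, and hence
\begin{equation}
d_\pm=0,\qquad a_\pm=\pm\partial_zd_\pm\qquad\text{on }\Sigma . \label{normal}
\end{equation}
Thus $a_\pm$ is the inward normal derivative of $d_\pm$. Subtracting the equations for $u$ and $h$, we find
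\begin{equation}
\left(-\nabla^2+q\right)d_\pm=\mu\qquad\text{in }H_\pm, \label{deq}
\end{equation}
where
\begin{equation}
q=\int_0^1W''\bigl(h+\tau(u-h)\bigr)\,d\tau .
\end{equation}
All the nonlinearity is now contained in $q$. Since both $u$ and $h$ take values in $[0,u_*]$, we have $m_1^2\le q\le m_2^2$.

The same construction applies to the linear theory $W=m^2u^2/2$, with the same density and any $m>0$. We denote the resulting functions by $d_\pm^{(m)}$ and $a_\pm^{(m)}$. They satisfy Eqs.~(\ref{normal}) and (\ref{deq}) with $q=m^2$, and $d_\pm^{(m)}\ge0$ by the comparison principle. Therefore
\begin{align}
\left(-\nabla^2+q\right)\bigl(d_\pm^{(m_1)}-d_\pm\bigr)
&=\left(q-m_1^2\right)d_\pm^{(m_1)}\ge0,\\
\left(-\nabla^2+q\right)\bigl(d_\pm-d_\pm^{(m_2)}\bigr)
&=\left(m_2^2-q\right)d_\pm^{(m_2)}\ge0 .
\end{align}
A second use of the comparison principle gives $0\le d_\pm^{(m_2)}\le d_\pm\le d_\pm^{(m_1)}$. All these functions vanish on $\Sigma$, so their inward normal derivatives are ordered in the same way:
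\begin{equation}
0\le a_\pm^{(m_2)}\le a_\pm\le a_\pm^{(m_1)} . \label{order}
\end{equation}

It remains to evaluate the force in the linear theory. There $u=Y_m*\mu$, and
\begin{equation}
-\frac12\partial_zu=\frac G3\int\rho(\mathbf x')\,k(mr)\frac{z-z'}{r^3}\,d^3x' .
\end{equation}
When this is inserted in Eq.~(\ref{Fdef}), pairs of points which both lie in $H_+$ cancel by antisymmetry. Hence Eq.~(\ref{fact}) becomes
\begin{equation}
\frac{3}{32\pi G}\int_\Sigma a_+^{(m)}a_-^{(m)}\,dA=\frac13\mathcal F(m), \label{linfact}
\end{equation}
where
\begin{equation}
\mathcal F(m)=G\int_{H_+}\!\!d^3x\int_{H_-}\!\!d^3x'\,
\rho(\mathbf x)\rho(\mathbf x')\,k(mr)\frac{z-z'}{r^3}. \label{Fm}
\end{equation}
The integrand is nonnegative, and $\mathcal F(0)$ is the Newtonian force across $\Sigma$.

Multiplying the inequalities (\ref{order}) for the two signs, and using Eqs.~(\ref{fact}) and (\ref{linfact}), we obtain our first result. \textit{For every admissible $f$ and $\rho$, and for every plane,}
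\begin{equation}
0\le\frac13\mathcal F(m_2)\le\mathcal F_\phi\le\frac13\mathcal F(m_1)
\le\frac13\mathcal F(0). \label{plane}
\end{equation}
The first and the last inequalities are strict whenever there is matter on both sides of the plane.

\subsection{The sharp virial theorem}

We now keep $\mathbf n$ fixed and integrate over the position $\zeta$ of the plane. Choose $\zeta_0$ so that all the matter lies in $z>\zeta_0$. By Eq.~(\ref{plane}), $\mathcal F_\phi(\zeta_0)=0$. Interchanging the order of integration, and using Eq.~(\ref{Oij}), we find
\begin{equation}
\int_{\zeta_0}^\infty\mathcal F_\phi\,d\zeta
=-\frac12\int\rho\,(z-\zeta_0)\,\partial_zu\,d^3x
=\Omega^\phi_{ij}n_in_j .
\end{equation}
In Eq.~(\ref{Fm}) a pair of points contributes when $z'<\zeta<z$. The integration thus supplies a second factor $z-z'$, and
\begin{equation}
\int_{\zeta_0}^\infty\mathcal F(m)\,d\zeta=U_{ij}(m)\,n_in_j .
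\end{equation}

We write $A_{ij}\preceq B_{ij}$ if $B_{ij}-A_{ij}$ is positive semidefinite, and $A_{ij}\prec B_{ij}$ if it is positive definite. Since $\mathbf n$ is arbitrary, Eq.~(\ref{plane}) yields
\begin{equation}
0\prec\frac13U_{ij}(m_2)\preceq\Omega^\phi_{ij}\preceq
\frac13U_{ij}(m_1)\prec\frac13U_{ij}(0). \label{main}
\end{equation}
This holds at each instant, whether or not the cluster is in equilibrium.

A second upper bound is useful when the screening is strong. Convexity gives $W(u)\le uW'(u)$, and hence $S_{ij}n_in_j\le|\nabla u|^2+uW'(u)$. By Eq.~(\ref{ueq}) the integral of the right-hand side is $\int\mu u\,d^3x$. From Eqs.~(\ref{range}) and (\ref{Oij}) it follows that
\begin{equation}
\Omega^\phi_{ij}\preceq\frac12Mu_*\,\delta_{ij}. \label{screen}
\end{equation}

Finally, setting the left-hand side of Eq.~(\ref{LJ}) equal to zero, we arrive at the main result. \textit{For every $f$ satisfying Eq.~(\ref{stab}), an isolated cluster of any shape, in a steady state of Eqs.~(\ref{ueq}) and (\ref{jeans}), obeys}
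\begin{equation}
\frac13U_{ij}(m_2)\preceq2K_{ij}-U_{ij}(0)\preceq\frac13U_{ij}(m_1), \label{theorem}
\end{equation}
\textit{and in particular}
\begin{equation}
U_{ij}(0)\prec2K_{ij}\prec\frac43U_{ij}(0). \label{universal}
\end{equation}

For an evolving cluster with bounded $dI_{ij}/dt$, the left-hand side of Eq.~(\ref{LJ}) has zero time average. Equation~(\ref{universal}) then holds, with $\preceq$ in place of $\prec$, for the long-time averages whenever these exist.

\section{Astrophysical applications}
\label{sec:astro}

\subsection{The virial mass of galactic clusters}

Following~\cite{BHL}, we define the virial radius and the virial mass by $\Omega=-GM^2/R_V$ and $2K=GMM_V/R_V$. In a steady state we then have $M_V/M=1+\Omega_\phi/|\Omega|$. The trace of Eq.~(\ref{universal}) gives
\begin{equation}
1<\frac{M_V}{M}<\frac43 . \label{mass}
\end{equation}
The geometric term thus supplies less than one quarter of the virial mass. Flattening, rotation, velocity anisotropy and substructure cannot increase this fraction. In particular, the ratios $M_V/M\sim20$--$30$ considered in~\cite{BHL} cannot be produced by any model satisfying our assumptions.

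More detailed information follows if the diameter $D$ of the matter distribution is known. Since $k(m_2r)\ge k(m_2D)$ in Eq.~(\ref{U}), Eqs.~(\ref{main}) and (\ref{screen}) imply
\begin{equation}
\frac13k(m_2D)\le\frac{M_V}{M}-1\le\frac32\,\frac{u_*R_V}{GM}. \label{two}
\end{equation}
The upper bound is a shape-independent form of the thin-shell criterion~\cite{KW,HS}. A cluster whose potential $GM/R_V$ is much larger than $u_*$ has a nearly Newtonian virial.

We can now show that both constants in Eq.~(\ref{mass}) are optimal for each fixed $f$. Take a smooth, spherical, nonincreasing density $\rho_1$ of bounded support, and let $\rho_L(\mathbf x)=\rho_1(\mathbf x/L)$. By uniqueness $u$ is spherical, and its radial derivative satisfies
\begin{equation}
\left(-\nabla^2+\frac{2}{r^2}+W''(u)\right)u'=\mu'\le0 .
\end{equation}
Since $u'$ vanishes at the origin and at infinity, and cannot have a positive maximum, $u'\le0$. Hence $\Psi'\ge0$, and a gas at rest with the nonnegative pressure
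\begin{equation}
P(r)=\int_r^\infty\rho_L(s)\Psi'(s)\,ds
\end{equation}
is a steady solution of Eq.~(\ref{jeans}).

Along this family $\rho_{\max}$, $u_*$ and $m_2$ are constant, while $D\propto L$ and $GM/R_V\propto L^2$. Equations~(\ref{mass}) and (\ref{two}) therefore give
\begin{equation}
\lim_{L\to0}\frac{M_V}{M}=\frac43,\qquad
\lim_{L\to\infty}\frac{M_V}{M}=1 .
\end{equation}
No narrower interval is thus valid for the solutions of Eqs.~(\ref{ueq}) and (\ref{jeans}). The constants in Eq.~(\ref{universal}) are optimal as well, since any improvement would pass to the trace.

\subsection{Velocity dispersion along the line of sight}
\label{sec:los}

Redshifts measure a single component of the velocity, which for a nonspherical cluster is not determined by the scalar virial theorem. We define the mean square velocity along $\mathbf n$, and its Newtonian equilibrium value for the same density, by
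\begin{equation}
\sigma^2(\mathbf n)=\frac{2K_{ij}n_in_j}{M},\qquad
\sigma_N^2(\mathbf n)=\frac{U_{ij}(0)n_in_j}{M}.
\end{equation}
The average is weighted by mass, and includes ordered, random and thermal motions. For every line of sight, Eqs.~(\ref{screen}) and (\ref{universal}) give
\begin{equation}
0<\sigma^2(\mathbf n)-\sigma_N^2(\mathbf n)\le
\min\left\{\frac13\sigma_N^2(\mathbf n),\,\frac12u_*\right\}. \label{los}
\end{equation}
The dispersion is therefore enhanced by less than a factor $2/\sqrt3\approx1.155$, however the cluster is oriented.

The bound also holds for each plane section of the cluster. In a steady state, integration of the second of Eqs.~(\ref{jeans}) over $H_+$ gives $\int_\Sigma\Pi_{ij}n_in_j\,dA=\mathcal F(0)+\mathcal F_\phi$. Hence
\begin{equation}
\mathcal F(0)\le\int_\Sigma\Pi_{ij}n_in_j\,dA\le\frac43\mathcal F(0).
\end{equation}

Equation~(\ref{plane}) itself does not require equilibrium. It applies, for example, to two subclusters before a merger, whatever their shapes and degrees of screening. Their mutual attraction, normal to any plane which separates them, lies between $1$ and $4/3$ times the Newtonian value.

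There is no corresponding bound at individual points, even in the linear theory. Consider two point masses $M_1>M_2$. Their Newtonian fields cancel at a point between them, whose distances from the masses satisfy $r_1>r_2$. The scalar forces at that point carry the unequal factors $k(mr_1)$ and $k(mr_2)$, and do not cancel. The ratio of the scalar force to the Newtonian force is unbounded near this point.

\section{The role of the Lagrangian}
\label{sec:lagr}

The function $f$ enters Eq.~(\ref{theorem}) only through the extreme values of $f''$ on $[\bar R,R_*]$. For $f=R-2\Lambda+\alpha R^2$, with $\alpha>0$, we have $m_1^2=m_2^2=1/6\alpha$. The two bounds then coincide, and give the geometric virial tensor exactly.

In the usual chameleon models the scalar mass increases with the curvature, that is, $f'''\le0$. In this case $m_1=m(\bar R)$, and the upper bound $U_{ij}(m_1)/3$ is the prediction of the theory linearized about the background. For these models the nonlinear terms can therefore never increase the force across a plane, or the virial in any direction, whatever the shape of the source.

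An example is the large-curvature form of the Hu--Sawicki Lagrangian~\cite{HS},
\begin{equation}
f(R)=R-2\Lambda+\frac{|f_{R0}|}{p}\,\frac{\bar R^{\,p+1}}{R^p},\qquad p>0,
\end{equation}
where $\bar R$ is the present background curvature. Here
\begin{equation}
m_1^2=\frac{\bar R}{3(p+1)|f_{R0}|},\qquad
m_2^2=m_1^2\left(\frac{R_*}{\bar R}\right)^{p+2},
\end{equation}
and $u_*<|f_{R0}|$ for every density. Restoring the speed of light in Eq.~(\ref{los}), we obtain
\begin{equation}
\sigma^2(\mathbf n)-\sigma_N^2(\mathbf n)<\frac{c^2|f_{R0}|}{2}
\approx(212\ \mathrm{km/s})^2\,\frac{|f_{R0}|}{10^{-6}} .
\end{equation}
This limit is independent of $p$, and of the mass, profile and orientation of the cluster.

The stability condition (\ref{stab}) cannot be omitted. For $f=R-\alpha R^2$, with $\alpha>0$, the scalar equation is $-\nabla^2u-\kappa^2u=\mu$, where $\kappa^2=1/6\alpha$. For any constant $A$ it has the solution
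\begin{equation}
u=\frac{\cos\kappa r}{4\pi r}*\mu+A\,\frac{\sin\kappa r}{\kappa r},
\end{equation}
which vanishes at infinity. Take a spherical cluster contained in $r<\pi/\kappa$, and fix a small $A>0$. The last term decreases outwards within the cluster, and makes a positive contribution to $\Omega_\phi$ which is linear in $\rho$. The remaining contribution and $\Omega$ are quadratic in $\rho$. Hence $M_V/M\to\infty$ as the amplitude of the density tends to zero, while all the fields remain weak.

This also shows why the cluster solution of~\cite{BHL}, with its large geometric mass, does not contradict Eq.~(\ref{mass}). In that solution $f'$ is a decreasing power of $r$. The curvature given there reduces to $R\simeq-24s/r^2$ for small values of the positive parameter $s$, which is proportional to the gas temperature. Thus $R$ increases outwards while $f'$ decreases, so that $f''<0$ along the solution.

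\section{Summary and Discussions}
\label{sec:concl}

The use of clusters of galaxies as tests of $f(R)$ gravity depends on how much the scalar field can add to their binding. In the presence of screening, the answer has so far rested on spherical models and on simulations.

We have shown that the spherical limits hold for arbitrary shapes, and separately in every direction. The scalar force across any plane is the integral of a product of two nonnegative functions, each of which is bounded by its counterparts in two linear theories. This leads to the explicit tensor bounds (\ref{theorem}), and to the optimal range $1<M_V/M<4/3$. The argument uses only the convexity of the scalar potential and the positivity of the density.

These results are exact consequences of the weak-field, quasi-static equations, and they refer to all the matter of an isolated system. They do not cover strong fields, or a scalar field whose oscillations carry an appreciable energy density. A measurement within a finite aperture requires the usual surface and tidal terms, and a population of tracers need not have the same velocity dispersion as the total mass. These effects must be modeled before the bounds are compared with data.

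Within these limits, the conclusion does not depend on the choice of $f$ or on the geometry of the cluster. A relaxed cluster whose mean square velocity, in any one direction, is below the Newtonian value for its lensing mass distribution, or above $4/3$ of that value, is incompatible with every metric $f(R)$ model with $f''>0$.

\begin{thebibliography}{99}

\bibitem{BT} J.~Binney and S.~Tremaine, \textit{Galactic Dynamics}, 2nd ed. (Princeton University Press, Princeton, 2008).

\bibitem{SF} T.~P.~Sotiriou and V.~Faraoni, Rev. Mod. Phys. \textbf{82}, 451 (2010).

\bibitem{DK} A.~D.~Dolgov and M.~Kawasaki, Phys. Lett. B \textbf{573}, 1 (2003); V.~Faraoni, Phys. Rev. D \textbf{74}, 104017 (2006).

\bibitem{Stelle} K.~S.~Stelle, Gen. Relativ. Gravit. \textbf{9}, 353 (1978).

\bibitem{KW} J.~Khoury and A.~Weltman, Phys. Rev. D \textbf{69}, 044026 (2004).

\bibitem{HS} W.~Hu and I.~Sawicki, Phys. Rev. D \textbf{76}, 064004 (2007).

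\bibitem{BHL} C.~G.~B\"ohmer, T.~Harko and F.~S.~N.~Lobo, JCAP \textbf{03}, 024 (2008), arXiv:0710.0966.

\bibitem{other} A.~S.~Sefiedgar, K.~Atazadeh and H.~R.~Sepangi, Phys. Rev. D \textbf{80}, 064010 (2009); S.~Capozziello, T.~Harko, T.~S.~Koivisto, F.~S.~N.~Lobo and G.~J.~Olmo, JCAP \textbf{07}, 024 (2013).

\bibitem{SSS} S.~Shamari, A.~Sheykhi and E.~N.~Saridakis, arXiv:2612.30738.

\bibitem{Schmidt} F.~Schmidt, Phys. Rev. D \textbf{81}, 103002 (2010), arXiv:1003.0409.

\bibitem{ZLK} G.-B.~Zhao, B.~Li and K.~Koyama, Phys. Rev. Lett. \textbf{107}, 071303 (2011).

\bibitem{Mitchell} M.~A.~Mitchell, J.-h.~He, C.~Arnold and B.~Li, Mon. Not. R. Astron. Soc. \textbf{477}, 1133 (2018), arXiv:1802.02165.

\bibitem{He} J.-h.~He, A.~J.~Hawken, B.~Li and L.~Guzzo, Phys. Rev. Lett. \textbf{115}, 071306 (2015), arXiv:1501.00846.

\bibitem{shape} K.~Jones-Smith and F.~Ferrer, Phys. Rev. Lett. \textbf{108}, 221101 (2012); C.~Burrage, E.~J.~Copeland and J.~A.~Stevenson, arXiv:1412.6373; C.~Burrage, E.~J.~Copeland, A.~Moss and J.~A.~Stevenson, arXiv:1711.02065.

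\bibitem{Tam} A.~Tamosiunas \textit{et al.}, arXiv:2108.10364.

\bibitem{Pizzuti} L.~Pizzuti, F.~Rivano, K.~Umetsu and A.~Biviano, arXiv:2604.23631.

\bibitem{HNS} L.~Hui, A.~Nicolis and C.~W.~Stubbs, Phys. Rev. D \textbf{80}, 104002 (2009).

\bibitem{PB} J.~C.~Neu, Phys. Rev. Lett. \textbf{82}, 1072 (1999); J.~E.~Sader and D.~Y.~C.~Chan, J. Colloid Interface Sci. \textbf{213}, 268 (1999); E.~Trizac, Phys. Rev. E \textbf{62}, R1465 (2000), arXiv:cond-mat/0006069.

\bibitem{TF} N.~L.~Bal\'azs, Phys. Rev. \textbf{156}, 42 (1967); R.~Benguria and E.~H.~Lieb, Commun. Math. Phys. \textbf{63}, 193 (1978).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chaps.~3, 4, 6 and 9.

\bibitem{DP} G.~H.~Derrick, J. Math. Phys. \textbf{5}, 1252 (1964); S.~I.~Pohozaev, Sov. Math. Dokl. \textbf{6}, 1408 (1965).

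\end{thebibliography}

\end{document}
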